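\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Umax}{U_{\mathrm{max}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
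\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}
\sloppy
\title[Completions of unipotent groups]{Equivariant completions of unipotent groups and their Picard numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every unipotent group of derived length $r$ has a smooth projective toric completion of Picard number at most $r$ to which both left and right translations extend. We prove that for every $r$ this bound is optimal among all smooth projective completions, toric or not. For any homogeneous space of a unipotent group, we express the least Picard number of a smooth projective toric completion in terms of invariant affine structures. We also show that no smooth projective completion does better for regular unipotent groups acting on radiant toric varieties with an open orbit.
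\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Introduction}

Let $G$ be a unipotent group over an algebraically closed field $\KK$ of characteristic zero, and let $Y=G/H$ be a homogeneous space of positive dimension. A \emph{completion} of $Y$ is a normal complete $G$-variety that contains $Y$ as an open orbit. A nontrivial unipotent group $U$ is a homogeneous space both of $U$ and of $U\times U$. We speak of \emph{one-sided} and \emph{two-sided} completions of $U$, respectively.

For $U=\GG_a^n$ the two notions agree and lead to the theory of additive actions, begun by Hassett and Tschinkel~\cite{HT} and surveyed in~\cite{AZ}. Much less is known for non-commutative groups. Shalika and Tschinkel~\cite{ST} proved Manin's conjecture for smooth projective two-sided completions. One-sided completions by flag varieties and horospherical varieties are studied in~\cite{Ch, Choi, DFL, DL}.

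A complete toric variety on which a unipotent group acts with an open orbit is called \emph{radiant}; see~\cite{AR, APS, Sh}. A group of its automorphisms is \emph{regular} if the acting torus normalizes it. Arzhantsev, Perepechko and Shakhmatov described the regular unipotent groups with an open orbit. They showed that such a group is commutative if it acts freely on that orbit, and proposed to study completions, toric or not, of non-commutative unipotent groups~\cite[Section~6]{APS}.

We ask how simple a smooth completion can be. The Picard number of a smooth projective completion equals the number of its boundary divisors. For $\GG_a^n$ one divisor suffices, since $\PP^n$ is a completion. Whether $\PP^n$ is a one-sided completion of every $n$-dimensional unipotent group is the unipotent case of Milnor's question on affine structures~\cite{Mi}, answered negatively by Benoist~\cite{Be}. On the other hand, a weighted projective space can always be used, even on both sides; see Remark~\ref{rm:wps}. An equivariant resolution then gives a smooth completion, with no evident control of the Picard number. Our main result shows that for two-sided completions no choice of a model keeps this number bounded, and it gives the exact bound in terms of the derived length.

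\begin{TheoremA}
Let $r$ be a positive integer.
\begin{enumerate}
\item[(i)] Every unipotent group of derived length $r$ has a smooth projective toric two-sided completion of Picard number at most $r$.
\item[(ii)] There is a unipotent group of derived length $r$ such that each of its smooth projective two-sided completions has Picard number at least $r$.
\end{enumerate}
\end{TheoremA}

Here a completion is called toric if the underlying variety is toric; no compatibility with the torus is required. In~(ii) nothing is assumed about torus actions or about the singularities of the boundary.

For toric completions we have an exact formula. Call $G/H$ \emph{flat} if it is isomorphic to an affine space on which $G$ acts by affine maps. The \emph{affine length} $\ell(G/H)$ is the least $r$ for which there are closed subgroups
\begin{equation}\label{eq:chain}
G=H_0\supseteq H_1\supseteq\ldots\supseteq H_r=H
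\end{equation}
such that each $H_{s-1}/H_s$ is a flat homogeneous space of $H_{s-1}$.

\begin{TheoremB}
Let $Y$ be a homogeneous space of a unipotent group $G$.
\begin{enumerate}
\item[(i)] The least Picard number of a smooth projective toric completion of $Y$ equals $\ell(Y)$. It is attained by an iterated projective bundle.
\item[(ii)] If $G$ is a regular unipotent group of automorphisms of a radiant toric variety and $Y$ is its open orbit, then $\ell(Y)$ is the least Picard number among all smooth projective completions of $Y$.
\end{enumerate}
\end{TheoremB}

This formula yields a sharp bound in terms of the nilpotency class. Let $J_n$ be the group of substitutions $z\mapsto z+c_1z^2+\ldots+c_nz^{n+1}$ modulo $z^{n+2}$. For $n\ge 3$ it is unipotent of dimension $n$ and class $n-1$.

\begin{TheoremC}
Every unipotent group of nilpotency class $c$ has a smooth projective toric two-sided completion of Picard number at most $\lceil\log_3(c+1)\rceil$. For $J_n$, $n\ge 3$, the least Picard number of such a completion equals $\lceil\log_3(2n+3)\rceil-1$. In particular, the bound is attained whenever $c+1$ is a power of $3$.
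\end{TheoremC}

We do not know whether the least Picard number of a smooth projective \emph{one-sided} completion of a unipotent group is unbounded; see Problem~\ref{pb:one}.

\smallskip

The paper is organized as follows. Section~\ref{sec1} collects facts on boundary divisors and Demazure roots. The toric completions are constructed in Section~\ref{sec2}. The triangular coordinates used there are of the kind familiar from polynomial structures on nilpotent groups~\cite{DIL, DI}. In Section~\ref{sec3} we treat regular groups and prove Theorem~B. Its toric part is close in spirit to the projective bundle structures on open subsets of toric manifolds found in~\cite{Ba, CFH}.

Section~\ref{sec4} contains the proof of Theorem~A(ii). The groups are truncated iterated wreath products. We write a very ample divisor as a combination of boundary divisors. From one boundary divisor we produce a one-parameter subgroup whose closure has small degree, and this curve meets a boundary divisor with a strictly smaller coefficient. The step can be performed $r-1$ times. Finally, Section~\ref{sec5} deals with the groups $J_n$.

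%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec1}

We use the following standard properties of a unipotent group $G$. The exponential map is an isomorphism of varieties. For a closed subgroup $H$, the quotient $G/H$ is an affine space and the map $G\to G/H$ has a section. Orbits of $G$ on affine varieties are closed. Every nonzero rational $G$-module contains a nonzero fixed vector.

\subsection{Boundary divisors}\label{ss:bd}

Let $X$ be a smooth projective completion of $Y=G/H$, and let $D_1,\ldots,D_\rho$ be the prime divisors in $X\setminus Y$. They are $G$-stable. Since $Y$ is an affine space, their classes form a basis of $\Pic(X)$, so $\rho$ is the Picard number of $X$. For a rational function $f$ we denote its pole order along $D_\alpha$ by
$$
w_\alpha(f)=-\ord_{D_\alpha}(f),\qquad w_\alpha(0)=-\infty.
$$
The next lemma is well known; cf.~\cite{HT, ST}.

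\begin{Lemma}\label{lm:pos}
We have $w_\alpha(f)\ge 0$ for every nonzero $f\in\KK[Y]$ and every $\alpha$.
\end{Lemma}

\begin{proof}
The functions $f\in\KK[Y]$ with $w_\alpha(f)<0$ form a $G$-submodule. It contains no nonzero constant, hence no nonzero fixed vector. So it is zero.
\end{proof}

Let $L=\sum d_\alpha D_\alpha$ be a very ample divisor. Its space of sections
$$
W=\{F\in\KK[Y]\mid w_\alpha(F)\le d_\alpha\ \text{for all}\ \alpha\}
$$
is a finite-dimensional $G$-module. By Lemma~\ref{lm:pos}, all $d_\alpha$ are non-negative. The elements of $W$ separate the points of $Y$.

\begin{Lemma}\label{lm:curve}
Let $\phi\colon\AA^1\to Y$ be a morphism, and let $f\in\KK[Y]$ be such that $f\circ\phi$ is not constant. Then there is an index $\alpha$ with
$$
w_\alpha(f)>0\quad\text{and}\quad d_\alpha\le\max_{F\in W}\deg(F\circ\phi).
$$
\end{Lemma}

\begin{proof}
Extend $\phi$ to $\PP^1$ and put $x=\phi(\infty)$. The function $f$ is not regular at $x$. Since $X$ is normal, $x$ lies on some $D_\alpha$ with $w_\alpha(f)>0$. All divisors $D_\beta$ are Cartier, so $\phi^*D_\beta=k_\beta[\infty]$ with integers $k_\beta\ge0$ and $k_\alpha\ge1$. Choose $F\in W$ such that the support of $\operatorname{div}(F)+L$ does not contain $x$. Then $\deg(F\circ\phi)=\sum_\beta k_\beta d_\beta\ge d_\alpha$.
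\end{proof}

\subsection{Radiant toric varieties}\label{ss:rad}

By~\cite[Theorem~4.1]{AR}, see also~\cite[Theorem~A]{APS}, a complete toric variety $X$ of dimension $n$ is radiant if and only if the primitive vectors on the rays of its fan can be listed as a basis $p_1,\ldots,p_n$ of the lattice together with vectors
$$
p_{n+s}=-\sum_{i=1}^n a_{si}p_i,\qquad a_{si}\in\ZZ_{\ge0},\quad 1\le s\le r.
$$
The matrix $(a_{si})$ is the \emph{ray matrix}. The characters $x_1,\ldots,x_n$ dual to $p_1,\ldots,p_n$ are coordinates on an open subset $\AA^n\subseteq X$. We write $\partial_i=\partial/\partial x_i$.

Let $x^b$ be a monomial with $b_i=0$. By~\cite[Proposition~2.2]{APS}, the vector field $x^b\partial_i$ corresponds to a Demazure root if and only if
\begin{equation}\label{eq:root}
\sum_{j}a_{sj}b_j\le a_{si}\quad\text{for all}\ s.
\end{equation}
In this case the $\GG_a$-action $x_i\mapsto x_i+\tau x^b$ extends to $X$.

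The group $\Aut(X)$ is linear algebraic. By~\cite[Lemma~3.1]{APS}, it has a regular maximal unipotent subgroup $\Umax$ whose Lie algebra is spanned by vector fields of the above form. The Lie algebra of a regular subgroup of $\Umax$ is spanned by some of these fields. Such a subgroup has an open orbit if and only if its Lie algebra contains $\partial_1,\ldots,\partial_n$ \cite[Theorem~4.4]{APS}, and then the orbit is $\AA^n$. Every regular unipotent subgroup of $\Aut(X)$ is conjugate to a regular subgroup of $\Umax$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Affine length and toric completions}\label{sec2}

A proper closed subgroup of a unipotent group is normal of codimension one in a larger subgroup. Hence $\ell(Y)\le\dim Y$ for every $Y=G/H$.

\begin{Proposition}\label{pr:bott}
The space $Y$ has a smooth projective toric completion of Picard number $\ell(Y)$ which is an iterated projective bundle.
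\end{Proposition}

\begin{proof}
Take a chain~\eqref{eq:chain} with $r=\ell(Y)$. All spaces $Z_s=H_{s-1}/H_s$ have positive dimension. On $Z_s$ choose coordinates in which $H_{s-1}$ acts by unitriangular affine maps. A section $\sigma$ of $G\to G/H_{s-1}$ identifies $G/H_{s-1}\times Z_s$ with $G/H_s$ via $(y,z)\mapsto\sigma(y)z$. The action becomes
$$
g\cdot(y,z)=(gy,\ h(g,y)z),\qquad h(g,y)=\sigma(gy)^{-1}g\sigma(y)\in H_{s-1}.
$$
By induction, $Y\cong Z_1\times\ldots\times Z_r$. List the coordinates on the successive factors as $x_1,\ldots,x_n$, and put $\lambda(i)=s$ if $x_i$ is a coordinate on $Z_s$. An element $g$ acts by
\begin{equation}\label{eq:tri}
x_i\mapsto x_i+f_i(g;x_1,\ldots,x_{i-1}),\qquad 1\le i\le n,
\end{equation}
where $f_i\in\KK[G][x_1,\ldots,x_{i-1}]$ has total degree at most one in the variables $x_j$ with $\lambda(j)=\lambda(i)$. Let $M\ge1$ be an integer bounding the total degrees of all $f_i$ in the variables $x_j$. Define a ray matrix by
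$$
a_{si}=
\begin{cases}
M^i, & s<\lambda(i),\\
1, & s=\lambda(i),\\
0, & s>\lambda(i).
\end{cases}
$$
Put $\Pi_s=\{p_i\mid\lambda(i)=s\}\cup\{p_{n+s}\}$. Consider the cones generated by those subsets of $\{p_1,\ldots,p_{n+r}\}$ that contain none of the sets $\Pi_s$. They form the fan of a tower of $r$ projectivizations of sums of line bundles, whose $s$th fiber is $\PP^{\dim Z_s}$; see~\cite[Section~7.3]{CLS}. This toric variety $X$ is smooth and projective of Picard number $r$.

Let $x^b$ be a monomial occurring in $f_i$. The left-hand side of~\eqref{eq:root} is at most $M\cdot M^{i-1}$ for $s<\lambda(i)$, at most $1$ for $s=\lambda(i)$, and zero for $s>\lambda(i)$. So~\eqref{eq:root} holds. The map~\eqref{eq:tri} is obtained by changing first $x_n$, then $x_{n-1}$, and so on, one monomial at a time. Hence it is a fixed product of elements of root subgroups whose parameters are regular functions of $g$. Thus the action of $G$ extends to $X$.
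\end{proof}

\begin{Remark}\label{rm:wps}
The one-row matrix $(1,M,\ldots,M^{n-1})$ also satisfies~\eqref{eq:root} for all these monomials. So the weighted projective space $\PP(1,1,M,\ldots,M^{n-1})$ is a completion of $Y$. This is a geometric form of the weighted polynomial structures of~\cite{DI}. In particular, smoothness in our lower bounds cannot be replaced by $\QQ$-factoriality.
\end{Remark}

Now regard $U$ as $(U\times U)/\Delta$, where $\Delta$ is the diagonal. A closed subgroup $H\supseteq\Delta$ determines the closed normal subgroup $N=\{g\mid(g,1)\in H\}$ of $U$, and $H=\{(g,h)\mid gh^{-1}\in N\}$. So chains~\eqref{eq:chain} correspond to chains of closed normal subgroups
\begin{equation}\label{eq:normal}
U=N_0\supseteq N_1\supseteq\ldots\supseteq N_r=\{1\}.
\end{equation}
Here $H_{s-1}/H_s$ is identified with $N_{s-1}/N_s$, and $(g,h)$ acts on it by $x\mapsto gxh^{-1}$.

\begin{Lemma}\label{lm:two}
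If all factors in~\eqref{eq:normal} have nilpotency class at most two, then $\ell((U\times U)/\Delta)\le r$.
\end{Lemma}

\begin{proof}
We have $gxh^{-1}=(gh^{-1})(hxh^{-1})$. In exponential coordinates on $N_{s-1}/N_s$ this is the affine map
$$
\xi\mapsto v+\Ad(h)\xi+\tfrac12[v,\Ad(h)\xi],
$$
where $v$ is the logarithm of the class of $gh^{-1}$.
\end{proof}

\begin{Corollary}\label{cr:upper}
A unipotent group of derived length $r$ and nilpotency class $c$ has a smooth projective toric two-sided completion of Picard number at most $\min\{r,\lceil\log_3(c+1)\rceil\}$.
\end{Corollary}

\begin{proof}
Apply Lemma~\ref{lm:two} and Proposition~\ref{pr:bott} to the derived series, and to the terms of the lower central series with numbers $1,3,9,\ldots$.
\end{proof}

This proves Theorem~A(i) and the first assertion of Theorem~C.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Completions for regular unipotent groups}\label{sec3}

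Let $x_1,\ldots,x_n$ be coordinates on $Y=G/H$. Given a map $\lambda\colon\{1,\ldots,n\}\to\{1,\ldots,r\}$, put
$$
R_s=\KK[x_i\mid\lambda(i)\le s],\qquad E_s=R_{s-1}+\sum_{\lambda(i)=s}R_{s-1}x_i.
$$

\begin{Definition}
The map $\lambda$ is a \emph{level function} if all subspaces $E_1,\ldots,E_r$ are $G$-stable.
\end{Definition}

\begin{Lemma}\label{lm:level}
If there is a level function with values in $\{1,\ldots,r\}$, then $\ell(Y)\le r$.
\end{Lemma}

\begin{proof}
The algebra $R_s$ is generated by $E_s$, so it is $G$-stable. The projection $Y\to\Spec R_s$ is surjective, hence $\Spec R_s=G/H_s$ for a chain~\eqref{eq:chain}. The space $H_{s-1}/H_s$ is a fiber of $\Spec R_s\to\Spec R_{s-1}$, with coordinates $x_i$, $\lambda(i)=s$. The affine functions on it are the restrictions of the elements of $E_s$, so they are preserved by $H_{s-1}$.
\end{proof}

\begin{Theorem}\label{th:reg}
Let a unipotent group $G$ act on $Y=\AA^n$. Assume that the image of $\Lie(G)$ contains $\partial_1,\ldots,\partial_n$ and is spanned by vector fields $x^b\partial_i$ with $b_i=0$. If $Y$ has a smooth projective completion of Picard number $\rho$, then the standard coordinates admit a level function with values in $\{1,\ldots,\rho\}$.
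\end{Theorem}

\begin{proof}
We use the notation of Subsection~\ref{ss:bd}. The ample cone is open, so we may choose $L$ and number the divisors so that $d_1>\ldots>d_\rho$. Put
$$
\lambda(i)=\max\{\alpha\mid w_\alpha(x_i)>0\},\qquad \nu_i=\max_{F\in W}\deg_{x_i}F\ge1.
$$
Lemma~\ref{lm:curve}, applied to the $i$th coordinate axis and $f=x_i$, gives $d_{\lambda(i)}\le\nu_i$.

Let $x^b\partial_i$ be one of the spanning fields, and take $F\in W$ with $\deg_{x_i}F=\nu_i$. Then
$$
(x^b\partial_i)^{\nu_i}F=x^{\nu_ib}\,\partial_i^{\nu_i}F
$$
is a nonzero element of $W$. By Lemma~\ref{lm:pos},
$$
\nu_i\sum_jb_jw_\alpha(x_j)\le d_\alpha\quad\text{for all}\ \alpha.
$$
The summands are non-negative integers. So the sum vanishes for $\alpha>\lambda(i)$ and is at most one for $\alpha=\lambda(i)$. It follows that $x^b\in E_{\lambda(i)}$.

Now $x^b\partial_i$ annihilates $E_s$ for $s<\lambda(i)$. For $s=\lambda(i)$ it maps $E_s$ into $R_{s-1}x^b\subseteq E_s$. For $s>\lambda(i)$ it preserves $R_{s-1}$ and annihilates the variables of level $s$. So every $E_s$ is $G$-stable.
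\end{proof}

\begin{proof}[Proof of Theorem~B]
Assertion~(ii) follows from Subsection~\ref{ss:rad}, Theorem~\ref{th:reg}, Lemma~\ref{lm:level} and Proposition~\ref{pr:bott}.

For~(i), let $X$ be a smooth projective toric completion of $Y$ of Picard number $\rho$. Then $X$ is radiant, and after conjugation the image of $G$ lies in $\Umax$. The orbit $Y$ is open and closed in the open $\Umax$-orbit $\AA^n$, so $Y=\AA^n$. Theorem~\ref{th:reg} gives a level function for $\Umax$ with values in $\{1,\ldots,\rho\}$. It is also a level function for $G$, so $\ell(Y)\le\rho$. Equality is attained by Proposition~\ref{pr:bott}.
\end{proof}

\begin{Example}
Consider $\PP(1,q_1,\ldots,q_n)$ with $1=q_1\le\ldots\le q_n$. The Lie algebra of a maximal unipotent subgroup is spanned by the fields $x^b\partial_i$ such that $x^b\in\KK[x_1,\ldots,x_{i-1}]$ and $\sum b_jq_j\le q_i$. A map $\lambda$ is a level function exactly when it is non-decreasing and $2q_j\le q_i$ implies $\lambda(j)<\lambda(i)$. So the least Picard number of a smooth projective completion of the open orbit is the greatest length of a subsequence of $q_1,\ldots,q_n$ in which every term is at least twice the previous one. For $\PP(1,1,2,4,\ldots,2^{n-1})$ it equals $n$.
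\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two-sided completions of large Picard number}\label{sec4}

In this section we prove Theorem~A(ii). The argument of Section~\ref{sec3} used two proportional vector fields, $\partial_i$ and $x^b\partial_i$. Here we find relations between left and right invariant fields that hold only modulo deeper terms of a filtration. We then apply them to a product of maximal depth, where all error terms vanish.

\subsection{The groups}

Fix $r\ge1$. For $1\le i\le 2r$ put $b_i=16^{2^{2r-i}-1}$, so that $b_{2r}=1$ and $b_i=16b_{i+1}^2$. Let
$$
A=b_1,\qquad m_k=A/b_{2k-1},\qquad M_k=A/b_{2k}\qquad(1\le k\le r).
$$
The integers $m_1<M_1<\ldots<m_r<M_r=A$ divide $A$ and satisfy
\begin{equation}\label{eq:par}
M_k\ge16m_k,\qquad M_k^2=16Am_k,\qquad m_{k+1}^2=16AM_k.
\end{equation}

We define positively graded Lie algebras $\fu_0=0,\fu_1,\ldots,\fu_r$ and denote by $U_k$ the unipotent group with Lie algebra $\fu_k$. Assume that $\fu_{k-1}$ is given. The algebra $\KK[U_{k-1}]=\KK[\fu_{k-1}]$ is graded by \emph{weight}: linear functions on the component of degree $\mu$ have weight $\mu$. We write $\wt f$ for the greatest weight occurring in $f$. The Lie algebra $\fu_{k-1}$ acts on $\KK[U_{k-1}]$ by the derivations
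$$
(\xi f)(g)=\frac{d}{d\tau}\Big|_{\tau=0}f(g\exp(\tau\xi)),
$$
and an element of degree $\mu$ lowers the weight by $\mu$. Put
$$
\fp_k=\{f\in\KK[U_{k-1}]\mid\wt f\le m_k\},\qquad \fu_k=\fu_{k-1}\ltimes\fp_k,
$$
where $\fp_k$ is a commutative ideal and $[\xi,f]=\xi f$. We give a homogeneous function $f\in\fp_k$ the degree $M_k-\wt f$. This makes $\fu_k$ a graded Lie algebra, and the degrees in $\fp_k$ lie between $M_k-m_k$ and $M_k$.

Let $U=U_r$ and $\fu=\fu_r=\fp_1\oplus\ldots\oplus\fp_r$. The derived length of $U$ is at most $r$. Every $U_s$ is both a subgroup and a quotient of $U$. The quotient maps give graded inclusions $\KK[U_0]\subseteq\KK[U_1]\subseteq\ldots\subseteq\KK[U]$.

\subsection{Relations between left and right translations}\label{ss:rel}

Fix $s$ with $1\le s<r$, and put
$$
m=m_{s+1},\qquad e=A/m,\qquad \fk=\fp_{s+1}\oplus\ldots\oplus\fp_r.
$$
Let $K$ be the normal subgroup of $U$ with Lie algebra $\fk$. For an integer $n\ge0$ let
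$$
\fk(n)=\bigoplus_{k>s}\{f\in\fp_k\mid\wt f\le m_k-n\}.
$$
Thus $\fk(0)=\fk$, and $\fk(n)=0$ for $n\ge A$.

\begin{Lemma}\label{lm:filt}
We have $[\fp_s,\fk(n)]\subseteq\fk(n+1)$ and $[\fk(n),\fk(n')]\subseteq\fk(n+n'+m+1)$.
\end{Lemma}

\begin{proof}
The first inclusion holds since $\fp_s$ lowers weights. For the second one, it suffices to take nonzero elements $f\in\fp_k\cap\fk(n)$ and $f'\in\fp_l\cap\fk(n')$ with $s<k<l$. Then $n\le m_k$ and $m\le m_k$. The element $f$ lowers the weight of $f'$ by at least $M_k-m_k\ge15m_k\ge n+m+1$.
\end{proof}

Let $\FF\supseteq\KK$ be a field with a discrete valuation trivial on $\KK$. Denote by $w$ the negative of the valuation and by $\cO=\{f\in\FF\mid w(f)\le0\}$ the valuation ring. Subscripts $\cO$ and $\FF$ stand for extension of scalars. An element $\zeta\in(\fp_s)_\cO$ is \emph{primitive} if one of its coordinates in a basis of $\fp_s$ is invertible in $\cO$.

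\begin{Lemma}\label{lm:div}
Let $\zeta\in(\fp_s)_\cO$ be primitive, $n\ge m$ and $\xi\in\fk(n)$. Then there are elements $\xi_0=\xi,\xi_1,\ldots,\xi_{2e-1}$ of $\fk(n-m)_\cO$ with $[\zeta,\xi_i]=\xi_{i-1}$ for $i\ge1$.
\end{Lemma}

\begin{proof}
Write the points of $U_s$ as $g\exp(v)$ with $g\in U_{s-1}$ and $v\in\fp_s$. Choose an $\cO$-linear form on $(\fp_s)_\cO$ with value $1$ at $\zeta$, and evaluate it at $v$. This gives a function $y\in\KK[U_s]_\cO$ with $\zeta y=1$. Since the map $g\exp(v)\mapsto v$ respects the gradings, $\wt y\le M_s$.

We may assume that $\xi\in\fp_k$ for one $k>s$. For $f\in\KK[U_{k-1}]_\cO$ put
$$
I(f)=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,y^{j+1}\,\zeta^jf.
$$
The sum is finite, and the Leibniz rule gives $\zeta I(f)=f$. Suppose that $\wt f\le A$. The derivation $\zeta$ lowers weights by at least $M_s-m_s\ge M_s/2$, so only terms with $j\le2A/M_s$ occur. By~\eqref{eq:par}, the $j$th term has weight at most
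$$
\wt f+M_s+jm_s\le\wt f+M_s+\frac{2Am_s}{M_s}\le\wt f+2M_s.
$$
Further, $2e\cdot2M_s=4AM_s/m=m/4$ by~\eqref{eq:par}. By induction on $i$, the functions $\xi_i=I^i(\xi)$, $i\le 2e-1$, have weight at most $m_k-n+2iM_s\le m_k-(n-m)\le A$. Hence they lie in $\fk(n-m)_\cO$.
\end{proof}

The next step uses two-point Hermite interpolation, as in the Pad\'e approximation of the exponential function.

\begin{Lemma}\label{lm:rel}
Let $\gamma=\kappa\exp(t\zeta)$, where $\kappa\in K(\FF)$, the element $\zeta\in(\fp_s)_\cO$ is primitive, and $t\in\FF$ satisfies $w(t)\ge1$. Then for every $n\ge m$ and $\xi\in\fk(n)$ there are $a,b\in\fk(n-m)_\cO$ such that
$$
a+\Ad(\gamma)b\equiv t^e\xi\pmod{\fk(n+1)_\FF}.
$$
\end{Lemma}

\begin{proof}
Let $h\in\QQ[x]$ be the polynomial of degree less than $2e$ which is divisible by $x^e$ and congruent to $1$ modulo $(x-1)^e$. Write $h=\sum_{i=e}^{2e-1}c_ix^i/i!$. With $\xi_i$ as in Lemma~\ref{lm:div}, put
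$$
b=\sum_{i=e}^{2e-1}c_i\,t^{e-i}\xi_i,\qquad a=-\sum_{l=e}^{2e-1}h^{(l)}(1)\,t^{e-l}\xi_l.
$$
Both elements lie in $\fk(n-m)_\cO$, because $t^{-1}\in\cO$. By Lemma~\ref{lm:filt}, $(\ad\zeta)^j\xi\in\fk(n+1)_\FF$ for $j\ge1$. So modulo $\fk(n+1)_\FF$ we have
$$
\exp(t\ad\zeta)\,b\equiv\sum_{i=e}^{2e-1}\sum_{l=0}^{i}\frac{c_i\,t^{e-l}}{(i-l)!}\,\xi_l=\sum_{l=0}^{2e-1}h^{(l)}(1)\,t^{e-l}\xi_l=t^e\xi-a.
$$
The element $\exp(t\ad\zeta)\,b$ lies in $\fk(n-m)_\FF$, and $[\fk,\fk(n-m)]\subseteq\fk(n+1)$. Therefore $\Ad(\kappa)$ does not change it modulo $\fk(n+1)_\FF$.
\end{proof}

\subsection{Descent on boundary divisors}

Let $X$ be a smooth projective two-sided completion of $U$. We use the notation of Subsection~\ref{ss:bd} for the group $U\times U$. For each $\alpha$, some function in $\KK[U]$ has a pole along $D_\alpha$; otherwise the valuation $\ord_{D_\alpha}$ would have a center in $U$. Let $\sigma(\alpha)$ be the least $s$ such that $\KK[U_s]$ contains a function with a pole along $D_\alpha$.

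\begin{Proposition}\label{pr:desc}
If $\sigma(\alpha)<r$, then there is an index $\beta$ with $\sigma(\beta)\le\sigma(\alpha)+1$ and $d_\beta<d_\alpha$.
\end{Proposition}

\begin{proof}
We apply Subsection~\ref{ss:rel} with $s=\sigma(\alpha)$, $\FF=\KK(U)$ and $w=w_\alpha$.

\smallskip
\emph{Step 1: the generic point.}
Let $\pi\colon U\to\GL(W)$ be the representation by right translations. The same letter denotes its differential. The space $W^*$ is spanned by evaluations at points $x\in U$. The functions $g\mapsto F(xg)$, $F\in W$, lie in $W$, since $W$ is also stable under left translations. So all matrix coefficients of $\pi$ belong to $W$.

Fix a basis of $W$. For $S\in\End(W)_\FF$ let $w(S)$ be the maximum of $w$ on the entries of $S$. Then $w(S+S')\le\max\{w(S),w(S')\}$ and $w(SS')\le w(S)+w(S')$.

Let $\eta\in U(\FF)$ be the generic point. We have seen that $w(\pi(\eta))\le d_\alpha$. If $S\in\End(W)$ is nonzero, then $S\pi(\eta)$ is a nonzero matrix with entries in $\KK[U]$, so $w(S\pi(\eta))\ge0$ by Lemma~\ref{lm:pos}. Write
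$$
\eta=\kappa\exp(q)\,g,\qquad \kappa\in K(\FF),\quad q\in(\fp_s)_\FF,\quad g\in U_{s-1}(\FF).
$$
By the definition of $\sigma(\alpha)$, we have $g\in U_{s-1}(\cO)$ and $q\notin(\fp_s)_\cO$. Hence $q=t\zeta$ with $\zeta$ primitive and $w(t)\ge1$. Put $\gamma=\eta g^{-1}=\kappa\exp(t\zeta)$. The matrix $\pi(g)$ is invertible over $\cO$, so
\begin{equation}\label{eq:bounds}
w(\pi(\gamma))\le d_\alpha,\qquad w(S\pi(\gamma))\ge0\quad\text{for all nonzero}\ S\in\End(W).
\end{equation}

\smallskip
\emph{Step 2: a product of maximal depth.}
For $N\ge0$ let $\cA(N)\subseteq\End(W)$ be the span of all products
\begin{equation}\label{eq:prod}
\pi(\theta_1)\cdots\pi(\theta_p),\qquad p\ge0,\quad \theta_i\in\fk(n_i),\quad n_i\ge m,\quad n_1+\ldots+n_p\ge N.
\end{equation}
In a nonzero product we have $n_i<A$ for all $i$, and $p<\dim W$ because $U$ is unipotent. So there is a greatest $N$ with $\cA(N)\ne0$. Fix this $N$ and a nonzero product $S$ of the form~\eqref{eq:prod}. By maximality, $n_1+\ldots+n_p=N$.

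Let $z\in\fp_{s+1}$ be the constant function $1$; note that $z\in\fk(m)$. Let $\nu$ be the greatest integer with $\pi(z)^\nu\ne0$. Since $W$ separates points, $\nu\ge1$. As $\pi(z)^\nu\in\cA(\nu m)$, we get $p\ge1$ and $\nu m\le N<pA$. Thus
\begin{equation}\label{eq:nu}
\nu<pe.
\end{equation}

\smallskip
\emph{Step 3: the inequality $pe\le d_\alpha$.}
By Lemma~\ref{lm:rel}, there are $a_i,b_i\in\fk(n_i-m)_\cO$ with
$$
a_i+\Ad(\gamma)b_i\in t^e\theta_i+\fk(n_i+1)_\FF,\qquad 1\le i\le p.
$$
Define operators on $\End(W)_\FF$ by
$$
T_i(Q)=\pi(a_i)\,Q+Q\,\pi(b_i).
$$
They do not increase $w$. For every $Q$ we have
\begin{equation}\label{eq:T}
T_i\big(Q\pi(\gamma)\big)=\Big([\pi(a_i),Q]+Q\,\pi\big(a_i+\Ad(\gamma)b_i\big)\Big)\pi(\gamma).
\end{equation}
Suppose that $Q\in\cA(N')_\FF$. Lemma~\ref{lm:filt} gives $[a_i,\fk(n)]\subseteq\fk(n+n_i+1)_\FF$ for all $n$, so $[\pi(a_i),Q]\in\cA(N'+n_i+1)_\FF$ by the Leibniz rule. Hence the expression in large parentheses in~\eqref{eq:T} lies in $t^eQ\pi(\theta_i)+\cA(N'+n_i+1)_\FF$. Starting from the identity matrix, we obtain by induction
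$$
T_p\cdots T_1\big(\pi(\gamma)\big)=(t^{pe}S+S')\,\pi(\gamma),\qquad S'\in\cA(N+1)_\FF.
$$
But $\cA(N+1)=0$. Together with~\eqref{eq:bounds}, this gives
$$
d_\alpha\ge w\big(T_p\cdots T_1(\pi(\gamma))\big)=pe\,w(t)+w(S\pi(\gamma))\ge pe.
$$

\smallskip
\emph{Step 4: a new divisor.}
By~\eqref{eq:nu} and Step~3, we have $\nu<d_\alpha$. Consider the curve $\phi(\tau)=\exp(\tau z)$. For $F\in W$, the polynomial $F(\phi(\tau))=(\exp(\tau\pi(z))F)(1)$ has degree at most $\nu$. The image of $z$ in $\fu_{s+1}$ is nonzero, so some $f\in\KK[U_{s+1}]$ is not constant along $\phi$. Lemma~\ref{lm:curve} yields an index $\beta$ with $w_\beta(f)>0$ and $d_\beta\le\nu$. Then $\sigma(\beta)\le s+1$ and $d_\beta<d_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~A(ii)]
A coordinate on $U_1\cong\GG_a$ has a pole on $X$, so $\sigma(\alpha_1)=1$ for some $\alpha_1$. Applying Proposition~\ref{pr:desc} repeatedly, we find indices $\alpha_1,\ldots,\alpha_r$ with $\sigma(\alpha_i)\le i$ and
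$$
d_{\alpha_1}>d_{\alpha_2}>\ldots>d_{\alpha_r}.
$$
They are pairwise distinct, so the Picard number of $X$ is at least $r$. By Corollary~\ref{cr:upper}, the derived length of $U$ cannot be less than $r$, so it equals $r$.
\end{proof}

\begin{Remark}
The proof uses only that $X$ is normal and projective and that its boundary divisors are Cartier. So Theorem~A(ii) holds for all locally factorial projective two-sided completions. Both sides are essential for these groups. Indeed, let $E$ be the grading derivation of $\fu$. It is invertible, so the affine vector fields $x\mapsto[\xi,x]+E\xi$ define a simply transitive affine action of $U$ on $\fu$, as in~\cite{Sch}. Hence a projective space is a one-sided completion of $U$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The case of jet groups}\label{sec5}

It remains to prove the second assertion of Theorem~C. The following fact on bi-invariant affine structures is classical; cf.~\cite{Me} and, in the commutative case,~\cite{HT}.

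\begin{Lemma}\label{lm:assoc}
Assume that a unipotent group $N$ is identified with an affine space so that all left and right translations are affine. Then the bracket of $\Lie(N)$ is the commutator of an associative product whose left and right multiplication operators are nilpotent.
\end{Lemma}

\begin{proof}
Take the unit as the origin. The group law is affine in each argument, so it has the form $(x,y)\mapsto x+y+xy$ with a bilinear product $xy$. This product is associative since the group law is. The map $x\mapsto1+x$ embeds $N$ into the unit group of the algebra obtained by adjoining $1$, so the Lie bracket is the commutator. The linear parts of left and right translations are unipotent, which gives the last claim.
\end{proof}

Let $n\ge3$. The Lie algebra of $J_n$ has a basis $e_1,\ldots,e_n$ with $[e_i,e_j]=(j-i)e_{i+j}$, where $e_k=0$ for $k>n$. Let $L_j$ be the span of all $e_i$ with $i\ge j$. The \emph{order} of a nonzero element is the greatest $j$ such that it lies in $L_j$. The bracket of elements of distinct orders $i$ and $j$ has order $i+j$, provided $i+j\le n$. Taking brackets with $e_1$ and $e_2$, we see that every ideal is either some $L_j$ or $\KK v+L_3$ with $v$ of order one.

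\begin{Lemma}\label{lm:jet}
Let $\fn'\subseteq\fn$ be ideals of $\Lie(J_n)$ such that $Z=\fn/\fn'$ carries a product as in Lemma~\ref{lm:assoc}. If $L_j\subseteq\fn$, then $L_{3j+1}\subseteq\fn'$.
\end{Lemma}

\begin{proof}
We may assume that $\fn\ne0$. Let $i$ be the least order of an element of $\fn$. Put $i'=i+1$ if $\fn=L_i$, and $i'=3$ otherwise. In both cases $L_{i'}\subseteq\fn$ and $4\le 2i+i'\le3j+1$. Suppose that $L_{2i+i'}\not\subseteq\fn'$. Then $\fn'=L_{k+1}$ for some $k$ with $2i+i'\le k\le n$.

The subspace $C=L_{k-i+1}/L_{k+1}$ is central in $Z$. Let $v\in Z$ have order $i$. Comparing orders, we see that the centralizer of $v$ in $Z$ is $\KK v+C$ and that
$$
[v,Z]\supseteq L_{i+i'}/L_{k+1}\supseteq C.
$$
In particular, $v^2\in\mu v+C$ for some $\mu\in\KK$. Hence
$$
v[v,x]+[v,x]v=[v^2,x]=\mu[v,x]\quad\text{for all}\ x\in Z.
$$
The operator $y\mapsto vy+yv$ is nilpotent and $[v,Z]\ne0$, so $\mu=0$. Every $y\in C$ is central and has the form $[v,x]$, so the same formula gives $2vy=0$.

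Elements of order $i$ are dense in $Z$. We conclude that $ZC=CZ=0$ and that all squares lie in $C$. By polarization, $xy+yx\in C$ for all $x,y\in Z$. Therefore
$$
[v,[v,x]]=2(v^2x+xv^2)-v(vx+xv)-(vx+xv)v=0
$$
for all $x\in Z$. But $[v,[v,e_{i'}]]$ has order $2i+i'\le k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~C]
The first assertion is contained in Corollary~\ref{cr:upper}. By Theorem~B(i), we have to compute $\ell=\ell((J_n\times J_n)/\Delta)$. Put $j_s=(3^{s+1}-1)/2$, so that $j_0=1$ and $j_s=3j_{s-1}+1$.

Consider a chain~\eqref{eq:normal} of length $r$ for which all spaces $H_{s-1}/H_s$ are flat. Since $H_{s-1}\supseteq N_{s-1}\times N_{s-1}$, Lemmas~\ref{lm:assoc} and~\ref{lm:jet} apply to each factor. By induction, $L_{j_s}\subseteq\Lie(N_s)$ for all $s$. Thus $j_r\ge n+1$.

Conversely, each $L_{j_{s-1}}/L_{j_s}$ has nilpotency class at most two. So $j_r\ge n+1$ implies $\ell\le r$ by Lemma~\ref{lm:two}. Hence $\ell$ is the least $r$ with $3^{r+1}\ge2n+3$, that is, $\ell=\lceil\log_3(2n+3)\rceil-1$. For $n=3^r$ this equals $r$, while the class of $J_n$ is $3^r-1$.
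\end{proof}

\smallskip

We finish with two questions left open. The group $U_r$ of Section~\ref{sec4} has nilpotency class at most $A<2^{2^{2r+1}}$. So in terms of the class $c$, Theorem~A(ii) gives a lower bound of order $\log\log c$ for arbitrary smooth projective completions, whereas the upper bound is of order $\log c$.

\begin{Problem}
Are there unipotent groups of arbitrarily large class $c$ all of whose smooth projective two-sided completions have Picard number at least $\varepsilon\log c$, for a fixed $\varepsilon>0$?
\end{Problem}

By Theorem~B, the least Picard number of a smooth projective toric one-sided completion of $U$ is $\ell(U/\{1\})$. Benoist's examples~\cite{Be} show that it can exceed one.

\begin{Problem}\label{pb:one}
Is $\ell(U/\{1\})$ bounded on the class of all unipotent groups $U$? Is the least Picard number of an arbitrary smooth projective one-sided completion bounded?
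\end{Problem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
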